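\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Symbolic varieties over arbitrary groups]{On injective endomorphisms of symbolic varieties over arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B15, 14A10, 14L30, 16S34, 08A40}
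\keywords{cellular automaton, algebraic variety, positive characteristic, surjunctivity, reversibility, polynomial curve}

\begin{abstract}
The conjectures of Gottschalk and Kaplansky were recently disproved. As a consequence, in every positive characteristic, the Ax--Grothendieck theorem fails for cellular automata over some group, already when the alphabet is the affine line. We show that, for irreducible affine alphabets, such a failure forces the alphabet to be covered by images of the affine line, and that it never occurs for connected complete alphabets. No assumption is made on the group or on the algebraically closed ground field. For these alphabets we describe all injective algebraic cellular automata: up to a bijection of the alphabet, each is an extension of a product of shifts by a linear automaton over a torus or an abelian variety. Its inverse is a cellular automaton which is algebraic up to a power of Frobenius.
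\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Our purpose is to find algebraic varieties for which the Ax--Grothendieck theorem extends to cellular automata over \emph{every} group. The case that concerns us is that of positive characteristic, where linear counter-examples exist, but the proofs work in all characteristics.

We begin with the terminology. Throughout, $K$ is an algebraically closed field. A \emph{variety} is a reduced separated $K$-scheme of finite type, and we identify it with its set of $K$-points. Given a group $G$ and a set $X$, a map $\tau\colon X^G\to X^G$ is a \emph{cellular automaton} if there are a non-empty finite set $M\subset G$ and a \emph{local rule} $\mu\colon X^M\to X$ with
\[
\tau(x)(g)=\mu\bigl((x(gm))_{m\in M}\bigr)\qquad (x\in X^G,\ g\in G).
\]
It is \emph{algebraic} if $X$ is a variety and $\mu$ is a morphism. It is \emph{reversible} if it has an inverse which is a cellular automaton.

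The theorem of Ax and Grothendieck \cite{ax} says that injective endomorphisms of varieties are surjective. Gromov \cite{gromov} proved analogues for algebraic cellular automata under amenability-type hypotheses on $G$. Over locally residually finite groups, injectivity was shown to imply surjectivity by Ceccherini-Silberstein and Coornaert \cite{cc} when $X$ is affine and $K$ is uncountable, and by Ceccherini-Silberstein, Coornaert and Phung \cite{ccp} when $X$ is complete or $K$ is uncountable. Phung then treated homomorphic automata over sofic groups \cite{phung-sofic} and, for uncountable $K$, all algebraic automata over surjunctive groups \cite{phung-lef} (see also \cite{phung-geom}). Here a group is \emph{surjunctive} if the implication holds for all finite alphabets.

Each of these results needs a hypothesis on $G$, and it is now known that the hypothesis cannot simply be dropped. By work of OpenAI \cite{openai} for $p=2$, and of Bunina, Lee, Miasnikov and Muliarchyk \cite{blmm} for every odd $p$, if $K$ has characteristic $p>0$ then there are a group $G$ and elements $a,b\in K[G]$ with $ab=1\neq ba$. This gives injective non-surjective automata with finite alphabet, and also with alphabet $\A^1$. One is thus led to look for conditions on the alphabet instead.

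A \emph{polynomial curve} in a variety $X$ is the image of a non-constant morphism $\A^1\to X$.

\begin{definition}\label{d:admissible}
A non-empty variety $X$ is \emph{admissible} if one of the following holds:
\begin{enumerate}[label=(\Alph*)]
\item $X$ is connected and complete;
\item $X$ is connected and affine, and contains no polynomial curve;
\item $X$ is irreducible and affine, and some point of $X$ lies on no polynomial curve.
\end{enumerate}
\end{definition}

No smoothness, normality or projectivity is required. Every connected closed subvariety of a torus satisfies (B), so every irreducible variety has a dense admissible open subset.

\begin{theorem}\label{t:surj}
Let $G$ be any group and let $X$ be an admissible variety over any algebraically closed field. Then every injective algebraic cellular automaton $\tau\colon X^G\to X^G$ is surjective.
\end{theorem}

In positive characteristic, the Frobenius map shows that the inverse automaton need not be algebraic. Our second result says that nothing worse happens.

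\begin{theorem}\label{t:inverse}
In the situation of Theorem~\ref{t:surj}, $\tau$ is reversible. If $K$ has characteristic $p>0$, then $\tau^{-1}$ has a local rule whose composite with some relative Frobenius morphism $X\to X^{(p^e)}$ is a morphism. If $K$ has characteristic $0$ and $X$ is normal, then $\tau^{-1}$ is algebraic.
\end{theorem}

Both theorems come from a description of the automata themselves.

\begin{theorem}\label{t:structure}
Let $X$ be an admissible variety. There are a group $B$ acting faithfully on $X$, which is an abelian variety in case \textup{(A)} and a torus in cases \textup{(B)} and \textup{(C)}, and a decomposition $X/B=Q_1\times\dots\times Q_k$ of the set of orbits, with the following property.

Let $G$ be a group and let $\tau\colon X^G\to X^G$ be an algebraic cellular automaton whose restriction $\delta\colon X\to X$ to the constant configurations is injective. Then $\delta$ is bijective, and $\tau_0\coloneqq(\delta^{-1})^G\circ\tau$ satisfies:
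\begin{enumerate}[label=(\roman*)]
\item there is a cellular automaton $\sigma\colon B^G\to B^G$, which is a group homomorphism, such that $\tau_0(bx)=\sigma(b)\tau_0(x)$ for all $b\in B^G$ and $x\in X^G$;
\item there are $m_1,\dots,m_k\in G$ such that $\tau_0$ acts on $(X/B)^G=\prod_i Q_i^G$ by $(q_i)_i\mapsto(g\mapsto q_i(gm_i))_i$;
\item $\tau$ is injective if and only if $\sigma$ is injective.
\end{enumerate}
\end{theorem}

This explains why the counter-examples do not reach admissible alphabets. Even when $K$ has characteristic $p$, the ring $\End(B)$ is torsion-free, so Kaplansky's theorem on group algebras in characteristic $0$ applies to $\sigma$. For some classical alphabets we get a complete answer.

\begin{corollary}\label{c:classification}
Suppose that $K$ has positive characteristic. Consider the property that every injective algebraic cellular automaton with alphabet $X$, over every group, is surjective.
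\begin{enumerate}[label=(\roman*)]
\item A smooth connected curve has this property if and only if it is not $\A^1$.
\item A connected solvable linear algebraic group has it if and only if it is a torus.
\end{enumerate}
\end{corollary}

We do not obtain such a criterion for all varieties. For instance, our results say nothing about the alphabet $\mathrm{SL}_2$.

The central step is Proposition~\ref{p:redundant}: if a variable of an idempotent map $X^n\to X$ can be frozen without losing dominance, then it acts only through $B$. This is in the spirit of the theorem of Hwang, Kebekus and Peternell \cite{hkp} on deformations of surjections onto non-uniruled complex projective varieties, although the hypotheses and the proof are different. We also borrow several classical ideas. The complete case of Lemma~\ref{l:rigidity} is the rigidity lemma of \cite{mumford}. Its affine case uses a rescaling argument of the kind that produces polynomial curves in Jelonek's work on non-proper maps \cite{jelonek}. The construction of $B$ follows the method of Ramanujam \cite{ramanujam}; see Brion \cite{brion} for semigroups of endomorphisms of projective varieties. The lemma of Appendix~\ref{s:diagonal} goes back to Urbanik \cite{urbanik} and P\l onka \cite{plonka}.

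Here is the plan. Section~\ref{s:families} establishes the rigidity of families of maps into $X$, and Section~\ref{s:group} constructs $B$. Idempotent maps are analysed in Section~\ref{s:operations} and linear automata in Section~\ref{s:linear}. The three theorems are proved in Sections~\ref{s:surj} and~\ref{s:inverse}. Section~\ref{s:counter} discusses the hypotheses and proves the corollary. The appendices contain background material.

\section{Families of maps}\label{s:families}

We shall have to invert bijective morphisms, so we work with a slightly larger class of maps. A map $f\colon Y\to Z$ between varieties is a \emph{quasi-morphism} if $f\circ\nu$ is a morphism for some finite bijective morphism $\nu\colon Y'\to Y$. The formal properties of these maps are listed in Appendix~\ref{s:quasi}.

Until the end of Section~\ref{s:inverse}, $X$ is admissible and one of the cases (A), (B), (C) is fixed. A point of $X$ is \emph{rigid} if we are in case (A), or if it lies on no polynomial curve. We fix a rigid point $o$. In the affine cases we also fix a closed embedding $X\subset K^N$. For $x\in X$, a constant tuple $(x,\dots,x)$ of any length is written $\bar x$.

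\subsection{Closed families}
A \emph{family} of maps $Y\to X$ is a quasi-morphism $\Phi\colon T\times Y\to X$. In case (A), we require the parameter variety $T$ to be complete. Write $\Phi_t\coloneqq\Phi(t,\cdot)$. The \emph{closure} of the family is the set $\FF$ of maps $h\colon Y\to X$ such that, for every finite $S\subset Y$, the restriction $h\vert_S$ lies in the Zariski closure $\FF_S$ of $\{\Phi_t\vert_S:t\in T\}$ in $X^S$. Such a set $\FF$ is called a \emph{closed family}.

\begin{lemma}\label{l:closure}
For all large finite $S\subset Y$, restriction is a bijection $\FF\to\FF_S$. For the resulting structure of variety on $\FF$, the evaluation map $\FF\times Y\to X$ is a family.
\end{lemma}

\begin{proof}
In case (A), since $T\times T$ is Noetherian, for large $S$ the equality $\Phi_t\vert_S=\Phi_{t'}\vert_S$ implies $\Phi_t=\Phi_{t'}$. The image of $T$ in each $X^S$ is closed. Hence $\FF=\{\Phi_t:t\in T\}$, the variety $\FF\cong\FF_S$ is complete, and evaluation is a quasi-morphism by Lemma~\ref{l:quasi}(i).

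In the affine cases, the $\Phi_t$ span a finite-dimensional space $E$ of quasi-morphisms $Y\to K^N$, by Lemma~\ref{l:quasi}(iii). For large $S$, restriction is a linear embedding $E\to(K^N)^S$. Thus $\FF$ is the Zariski closure of $\{\Phi_t\}$ in $E$, and both assertions follow.
\end{proof}

A map from a variety to $\FF$ is a quasi-morphism as soon as its composites with all evaluations at points of $Y$ are. So the choice of $S$ is immaterial. If $T$ is irreducible, then so is $\FF$.

\subsection{Rigidity}

\begin{lemma}\label{l:rigidity}
Let $Y$ be a connected variety, irreducible in case \textup{(C)}, and let $\FF$ be a closed family of maps $Y\to X$. Then
\[
I\coloneqq\{(h,y)\in\FF\times Y:h(y)=o\}
\]
is finite over $Y$. In particular, if $\Phi\colon T\times Y\to X$ is a family with $T$ connected and $\Phi(T,y_0)=\{o\}$ for some $y_0$, then $\Phi_t$ does not depend on $t$.
\end{lemma}

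\begin{proof}
The second assertion follows from the first, since $T$ maps continuously to a finite subset of $\FF$.

In case (A), $I$ is proper over $Y$. Let $T\subset\FF$ be a connected component of a fiber. The set of $y\in Y$ at which all $h\in T$ agree is non-empty and closed. Suppose that it contains $y_1$, and let $U$ be an affine neighborhood of the common value. As $T$ is complete, evaluation at any $y$ near $y_1$ sends $T$ into $U$, and hence to a point. So the set is open and equals $Y$. Thus $T$ is a point.

In the affine cases, $I$ is closed in $E\times Y$, with $E$ as in the proof of Lemma~\ref{l:closure}. So it suffices to show that $I$ is proper over $Y$. For each irreducible component $Y_i$ of $Y$, de Jong's theorem \cite[Theorem~4.1]{dejong} gives a smooth irreducible variety $Y_i'$ with a proper surjection onto $Y_i$. We can choose it so that the elements of $E$ become regular on $Y'_i$. Properness can be tested after base change to the $Y_i'$. If it fails, the valuative criterion gives, for some $i$,
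\[
y\in Y_i'(K[[\eps]]),\qquad h\in\FF(K((\eps)))\subset E\otimes K((\eps))
\]
such that $h(y)=o$ and $h$ has a pole. We claim that:
\begin{equation}\tag{$*$}
\text{if $y\in Y_j'(K[[\eps]])$ and $h(y)$ is integral with rigid reduction, then $h\vert_{Y_j}$ has no pole.}
\end{equation}
Here ``integral'' means that $h(y)\in K[[\eps]]^N$. Granting $(*)$, $h$ has no pole on $Y_i$, which is a contradiction in case (C). In case (B) all points are rigid. Applying $(*)$ to constant arcs above intersection points, we pass from each component to its neighbors. So $h$ has no pole at all, again a contradiction.

To prove $(*)$, suppose that $h\vert_{Y_j}$ has a pole of order $c>0$. Choose formal coordinates $z=(z_1,\dots,z_n)$ on $Y_j'$ at $y(0)$, in which the arc $y$ is $z(\eps)$, and expand
\[
h(z(\eps)+z)=\sum_\alpha c_\alpha z^\alpha,\qquad c_\alpha\in\eps^{-c}K[[\eps]]^N.
\]
The coefficient of $\eps^{-c}$ is the Taylor series of a non-zero regular map on the irreducible variety $Y_j'$, so it is non-zero. Since $c_0=h(y)$ is integral, some $c_\alpha$ with $\alpha\ne0$ has a pole. Put
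\[
\rho\coloneqq\max_{\alpha\neq0}\frac{-\ord c_\alpha}{|\alpha|}>0 .
\]
The maximum is attained because the numerators are at most $c$. After substituting $z=\eps^\rho w$, all coefficients are integral. Let $P(w)$ be the reduction of the resulting series. Only terms with $|\alpha|\le c/\rho$ survive, so $P$ is a polynomial map. It is non-constant by the choice of $\rho$, it satisfies the equations of $X$, and $P(0)$ is rigid. The restriction of $P$ to a general line through $0$ is a polynomial curve through a rigid point, which is absurd.
\end{proof}

\begin{lemma}\label{l:dimension}
Let $X$, $T$, $Y$ be irreducible, and let $\Phi\colon T\times Y\to X$ be a family which takes the value $o$, with closure $\FF$. Then:
\begin{enumerate}[label=(\roman*)]
\item $\dim\FF\le\dim X$;
\item if $\Phi(\cdot,y)\colon T\to X$ is dominant for one $y\in Y$, then it is dominant for all $y\in Y$.
\end{enumerate}
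\end{lemma}

\begin{proof}
By Lemma~\ref{l:rigidity}, some evaluation map $\FF\to X$ has a non-empty finite fiber. This gives (i). In (ii) we have $\dim\FF=\dim X$. The variety $I$ is a non-empty fiber of $\FF\times Y\to X$, so $\dim I\ge\dim Y$. Being finite, the map $I\to Y$ is then surjective. Thus, for every $y$, evaluation at $y$ has a non-empty finite fiber, and is therefore dominant. Finally, $T$ has dense image in $\FF$.
\end{proof}

\section{The group of translations}\label{s:group}

Let $B=B(X)$ be the set of maps $X\to X$ which occur, together with $\Id$, in a family whose parameter variety is connected. This section is devoted to the following result.

\begin{proposition}\label{p:group}
The set $B$ is a group under composition. It is an abelian variety in case \textup{(A)} and a torus otherwise. The action $B\times X\to X$ is a quasi-morphism, and the stabilizer of $o$ is finite. Every family $T\times X\to X$ which contains $\Id$, with $T$ connected, defines a quasi-morphism $T\to B$.
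\end{proposition}

\begin{proof}
If $\FF$ is an irreducible closed family of maps $X\to X$ containing $\Id$, then evaluation at $o$ has a non-empty finite fiber over $o$. So $\dim\FF\le\dim X$. Choose such an $\FF$ of maximal dimension, and let $\FF'$ be another such family. The closure of the family of composites $gh$, with $g\in\FF$ and $h\in\FF'$, is irreducible and contains $\FF$ and $\FF'$. It therefore equals $\FF$. So $\FF'\subset\FF$, and $\FF$ is a monoid whose law is a quasi-morphism.

The set $J\coloneqq\{(g,h)\in\FF^2:gh=\Id\}$ is a non-empty fiber of this law, so $\dim J\ge\dim\FF$. It is closed in $\{(g,h):g(h(o))=o\}$, which is finite over the second factor by Lemma~\ref{l:rigidity}. Hence $J$ is finite and surjective over that factor. Every element thus has a left inverse. So $\FF$ is a group, and inversion is a quasi-morphism.

Let $\Phi$ be a family with connected parameter variety $T$, and let $T_1$ be an irreducible component of $T$. If $\Phi_t\in\FF$ for one $t\in T_1$, then the maps $\Phi_t^{-1}\Phi_{t'}$ with $t'\in T_1$ form an irreducible family containing $\Id$, so they lie in $\FF$. By connectedness, $B=\FF$.

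By the theorem of Weil, van den Dries and Hrushovski, every constructible group over $K$ is constructibly isomorphic to an algebraic group \cite[\S7.4]{marker}. For $\FF$, this isomorphism and its inverse are quasi-morphisms on dense open sets, and hence everywhere by translation. We may thus regard $B$ as a connected algebraic group. It is complete in case (A) and affine otherwise. The stabilizer of $o$ is finite by Lemma~\ref{l:rigidity}.

A connected affine algebraic group which is not a torus contains the additive group. The orbit map at $o$ would then give a non-constant quasi-morphism $\A^1\to X$ through $o$. This is a morphism in characteristic $0$, and becomes one after a substitution $t\mapsto t^{p^e}$ in characteristic $p$. That contradicts the rigidity of $o$.
\end{proof}

We shall repeatedly use Lemma~\ref{l:rigidity} in the following form. Let $\Phi\colon T\times X^n\to X$ be a family with $T$ connected, and let $u\colon T\to B$ be a quasi-morphism. Then
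\begin{equation}\label{e:rigid}
\Phi(t,\bar o)=u(t)o\ \text{ for all } t\quad\Longrightarrow\quad u(t)^{-1}\Phi_t\ \text{ does not depend on } t.
\end{equation}

\section{Idempotent operations}\label{s:operations}

An \emph{operation} on $X$ is a quasi-morphism $s\colon X^n\to X$, with $n\geq 1$, such that $s(\bar x)=x$ for all $x\in X$. Operations are closed under substitution and under identification of variables. We now determine their structure.

\begin{theorem}\label{t:operations}
There is a decomposition of sets $X/B=Q_1\times\dots\times Q_k$ such that, for every operation $s\colon X^n\to X$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item There is a homomorphism $\chi_s\colon B^n\to B$, which is a quasi-morphism, such that $s(bx)=\chi_s(b)s(x)$ for all $b\in B^n$ and $x\in X^n$.
\item There are indices $j_1,\dots,j_k$ such that $s(x_1,\dots,x_n)$ and $x_{j_i}$ always have the same image in $Q_i$.
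\end{enumerate}
\end{theorem}

\subsection{Redundant variables}
Suppose first that $X$ is irreducible. Let $t(x,w)$ be an operation whose variables are split into two non-empty groups $x$ and $w$. We call $w$ \emph{redundant} if $t(\cdot,w)$ is dominant for some value of $w$. By Lemma~\ref{l:dimension}(ii), it is then dominant for every value.

In general, let $X_i$ be the irreducible components of $X$. The \emph{strata} are the irreducible components of the sets $X_i\cap X_j$, where $i=j$ is allowed. If a closed set is stable under an operation $s$, then so is each of its irreducible components $Z$, because $s(Z^n)$ is irreducible and contains $Z$. Hence the strata are stable under all operations. They are admissible and fall under the same case as $X$. We call $w$ \emph{redundant} if it is redundant on every stratum.

\begin{proposition}\label{p:redundant}
Let $s\colon X^m\times X\to X$ be an operation whose last variable is redundant. Then there is a quasi-morphism $u\colon X\to B$ such that
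\[
s(x,y)=u(y)s(x,o)\qquad(x\in X^m,\ y\in X).
\]
\end{proposition}

\begin{proof}[Proof when $X$ is irreducible]
Put $d\coloneqq\dim X$. For an operation $t(x,w)$ with $w$ redundant, let $\HH_t$ be the closure of the family of maps $t(\cdot,w)$. It is irreducible, and $\dim\HH_t\le d$ by Lemma~\ref{l:dimension}(i). Among all such operations, choose $t\colon X^l\times X^n\to X$ with $r\coloneqq\dim\HH_t$ maximal.

We substitute $s(\cdot,y)$, with one common value of $y$, into every slot of $t$. Thus, for $\xi\in P\coloneqq(X^m)^l$, $\omega\in W\coloneqq(X^m)^n$ and $y\in X$, we put
\[
v(\xi,\omega,y)\coloneqq t\bigl(s(\xi_1,y),\dots,s(\xi_l,y);\ s(\omega_1,y),\dots,s(\omega_n,y)\bigr).
\]
This is an operation. Each map $v(\cdot,\omega,y)$ is dominant, so the group $(\omega,y)$ is redundant. Consider the following three irreducible closed families:
\begin{align*}
\HH&\coloneqq\text{the closure of the maps } v(\cdot,\omega,y)\colon P\to X,\\
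\HH'&\coloneqq\text{the closure of the maps } v(\cdot,\omega,\cdot)\colon P\times X\to X,\\
\GG&\coloneqq\text{the closure of the maps } v(\xi,\cdot,y)\colon W\to X.
\end{align*}

\emph{Step 1: the maps $v(\cdot,\omega,o)$ are dense in $\HH$.}
Let $s_o\coloneqq s(\cdot,o)$. Since $s_o^n\colon W\to X^n$ is dominant, precomposition with $s_o^l\colon P\to X^l$ sends $\HH_t$ into the closure of these maps. This precomposition is injective, since $s_o^l$ is dominant. So that closure has dimension at least $r$, whereas $\dim\HH\le r$ by maximality.

\emph{Step 2: the maps $v(\xi,\cdot,o)$ are dense in $\GG$.}
Their values at any given $\omega$ are dense in $X$, so their closure has dimension at least $d$. On the other hand, $\dim\GG\le d$ by Lemma~\ref{l:dimension}(i).

\emph{Step 3: the restriction map $\iota\colon\HH'\to\HH$, $h\mapsto h(\cdot,o)$, is proper and bijective.}
In case (A), it is proper and every element of $\HH'$ has the form $v(\cdot,\omega,\cdot)$. Suppose that $v(\cdot,\omega,o)=v(\cdot,\omega',o)$. By Step~2, the closed condition $g(\omega)=g(\omega')$ holds for all $g\in\GG$. So $v(\cdot,\omega,\cdot)=v(\cdot,\omega',\cdot)$, and $\iota$ is injective.

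In the affine cases, the same argument shows that a linear relation $\sum_jc_jv(\cdot,\omega_j,o)=0$ implies $\sum_jc_jv(\cdot,\omega_j,\cdot)=0$. Thus $\iota$ is the restriction of an injective linear map to a closed subvariety, and is again proper and injective.

In all cases, $\iota$ is surjective by Step~1. By Lemma~\ref{l:quasi}(i), $\iota^{-1}$ is a quasi-morphism.

\emph{Step 4: construction of $u$.}
For $z\in X$ let $\lambda(z)\coloneqq v(\cdot,\bar z,z)\in\HH$. Define a family of maps $u(y)\colon X\to X$, parametrized by $y\in X$, by
\[
u(y)z\coloneqq\bigl(\iota^{-1}\lambda(z)\bigr)(\bar z,y).
\]
We have $u(o)z=\lambda(z)(\bar z)=z$. So $u$ is a quasi-morphism $X\to B$ with $u(o)=\Id$. Moreover $\iota^{-1}\lambda(o)=v(\cdot,\bar o,\cdot)$. Since $t$ is idempotent, this gives
\[
u(y)o=v(\bar o,\bar o,y)=s(\bar o,y).
\]
We conclude by \eqref{e:rigid}.
\end{proof}

\begin{proof}[Proof when $X$ is reducible]
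We are in case (A) or (B), so all points are rigid.

We first show that, for every stratum $Z$ and every $y\in X$, the map $s(\cdot,y)$ sends $Z^m$ dominantly to $Z$. Suppose that $Z$ is an irreducible component of a closed set $Z'$ with $s(Z'^m\times X)\subset Z'$. The assertion holds for $y\in Z$. If it holds for one $y\in X_j$, then $s(Z^m\times X_j)$ is an irreducible subset of $Z'$ whose closure contains $Z$, so it lies in $Z$. By Lemma~\ref{l:dimension}(ii), the assertion then holds for all $y\in X_j$. By connectedness, it holds for all $y\in X$. We apply this first with $Z'=X$, and then with $Z'=X_i\cap X_j$.

Next fix $i$ and a point $o_i\in X_i$. The irreducible case gives $u_i\colon X_i\to B(X_i)$ with $u_i(o_i)=\Id$ and $z=u_i(z)s(\bar z,o_i)$ for all $z\in X_i$. Hence the maps
\[
u_i'(y)\colon X_i\to X_i,\qquad z\mapsto u_i(z)s(\bar z,y)\qquad(y\in X)
\]
form a family with $u'_i(o_i)=\Id$, so they lie in $B(X_i)$. As $u_i'(y)o_i=s(\bar o_i,y)$, we can apply \eqref{e:rigid} to $X_i$. With $v_i(y)\coloneqq u_i'(y)u_i'(o)^{-1}$, it gives
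\[
s(x,y)=v_i(y)s(x,o)\qquad(x\in X_i^m,\ y\in X).
\]
If $Z$ is a component of $X_i\cap X_j$, then $v_i(y)$ and $v_j(y)$ agree on the dense subset $s(Z^m,o)$ of $Z$, and hence on $Z$. So the $v_i(y)$ glue to maps $u(y)\colon X\to X$, which form a family by Lemma~\ref{l:quasi}(i). We have $u(o)=\Id$ and $u(y)o=s(\bar o,y)$, and we conclude by \eqref{e:rigid}.
\end{proof}

\begin{lemma}\label{l:few}
Let $D$ be the sum of the dimensions of the strata. In an operation $s\colon X^n\to X$ with $n\ge2$, at most $D$ single variables fail to be redundant.
\end{lemma}

\begin{proof}
It suffices to prove the bound $d=\dim X$ when $X$ is irreducible. If the variable $x_j$ is not redundant, then $x\mapsto(x_j,s(x))$ is not dominant onto $X^2$. So a general fiber of $s$ has non-dense projection to the $j$-th factor. If there are $e$ such variables, this fiber has dimension at most $nd-e$. But it has dimension $nd-d$, so $e\le d$.
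\end{proof}

\subsection{The operations on the orbit set}

\begin{proof}[Proof of Theorem~\ref{t:operations}]
For $b\in B^n$, let $\chi_s(b)$ be the map $z\mapsto s(b_1z,\dots,b_nz)$. These maps form a family containing $\Id$, so $\chi_s\colon B^n\to B$ is a quasi-morphism. Applying \eqref{e:rigid} to $\Phi(b,x)=s(bx)$ gives $s(bx)=\chi_s(b)s(x)$. As $s$ is surjective, $\chi_s$ is a homomorphism. This proves (i).

By (i), every operation induces an idempotent map $(X/B)^n\to X/B$. By Proposition~\ref{p:redundant}, this map does not depend on any redundant variable. By Lemma~\ref{l:few}, it depends on at most $\max(D,1)$ variables. Now (ii) follows from Lemma~\ref{l:diagonal}.
\end{proof}

\section{Linear cellular automata}\label{s:linear}

We use Kaplansky's theorem \cite[pp.~122--123]{kaplansky}: for any group $G$, a square matrix over $\Q[G]$ which has a left inverse is invertible.

\begin{lemma}\label{l:linear}
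Let $G$ be a group and let $B$ be an abelian variety or a torus. Let $\sigma\colon B^G\to B^G$ be an injective cellular automaton whose local rule $\chi\colon B^M\to B$ is a homomorphism and a quasi-morphism. Then $\sigma$ is bijective, and $\sigma^{-1}$ is a cellular automaton whose local rule is a quasi-morphism.
\end{lemma}

\begin{proof}
We write $B$ additively in this proof, and assume $B\neq 0$. Let $R\coloneqq\End(B)$, and let $\ell$ be a prime invertible in $K$. The ring $R$ is torsion-free, and $L\coloneqq R\otimes\Q$ is a finite-dimensional semisimple algebra. It acts faithfully on the rational Tate module $V\coloneqq V_\ell B$ (see \cite[\S19]{mumford} for abelian varieties). For any $R$-module $A$, the ring $R[G]$ acts on $A^G$ by
\[
\Bigl(\sum_m a_m m\Bigr)\cdot b\coloneqq\Bigl(g\mapsto\sum_m a_m\,b(gm)\Bigr).
\]
The graph of $\chi$ is a closed connected subgroup of $B^M\times B$, and its projection to $B^M$ is an isogeny. So $n\chi$ is a morphism for some $n\ge1$. Thus $\sigma(nb)=a\cdot b$ for some $a\in R[G]$ and all $b\in B^G$.

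We claim that $a$ has a left inverse in $L[G]$. Otherwise the class of $1$ in $L[G]/L[G]a$ is non-zero. This quotient is a semisimple $L$-module, and $V$ contains every simple $L$-module. So there is an $L$-linear map $\varphi\colon L[G]\to V$ which vanishes on $L[G]a$ and satisfies $\varphi(1)\ne0$. The configuration $v\coloneqq\varphi\vert_G$ satisfies $(a\cdot v)(g)=\varphi(ga)=0$ for all $g$. Let $b_j\in B^G$ be the image of $\ell^{-j}v$ under the $R$-linear map $V\to V/T_\ell B\subset B$. Then $\sigma(nb_j)=a\cdot b_j=0$, while $nb_j(1_G)\neq0$ for large $j$. This contradicts injectivity and proves the claim.

The regular representation of $L$ embeds $L[G]$ as a unital subring of a matrix ring over $\Q[G]$. By Kaplansky's theorem, the left inverse of $a$ is also a right inverse. Clearing denominators, we get $a'\in R[G]$ and $n'\ge1$ with $aa'=n'$. Hence
\[
\sigma(na'\cdot b)=n'b\qquad(b\in B^G).
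\]
As $B$ is divisible, $\sigma$ is surjective, and $\sigma^{-1}(n'b)=na'\cdot b$. So $\sigma^{-1}(c)(g)$ depends only on the restriction of $c$ to $gM'$, where $M'$ is the support of $a'$. The resulting local rule $B^{M'}\to B$ becomes a morphism after precomposition with multiplication by $n'$. By Lemma~\ref{l:quasi}(i), it is a quasi-morphism.
\end{proof}

\section{Surjunctivity}\label{s:surj}

Let $\theta\colon X^G\to X^G$ be a cellular automaton whose local rule $f\colon X^M\to X$ is an operation. Its \emph{linear part} is the automaton $\sigma_\theta\colon B^G\to B^G$ with local rule $\chi_f$. By Theorem~\ref{t:operations},
\begin{equation}\label{e:equivariance}
\theta(bx)=\sigma_\theta(b)\theta(x)\qquad(b\in B^G,\ x\in X^G),
\end{equation}
and there are $m_1,\dots,m_k\in M$ such that $\theta$ induces on $(X/B)^G$ the bijection
\begin{equation}\label{e:shifts}
(q_i)_i\longmapsto\bigl(g\mapsto q_i(gm_i)\bigr)_i .
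\end{equation}

\begin{lemma}\label{l:transfer}
If $\theta$ is injective, then so is $\sigma_\theta$. If $\sigma_\theta$ is surjective, then so is $\theta$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ is injective and $\sigma_\theta(b)=1$. By \eqref{e:equivariance}, $bx=x$ for every $x\in X^G$. As $B$ acts faithfully, $b=1$.

Suppose now that $\sigma_\theta$ is surjective, and let $y\in X^G$. Since \eqref{e:shifts} is bijective, we have $y=c\,\theta(x)$ for some $c\in B^G$ and $x\in X^G$. Writing $c=\sigma_\theta(b)$, we get $y=\theta(bx)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}(i), (ii) and of Theorem~\ref{t:surj}]
Let $\mu$ be the local rule of $\tau$, so that $\delta(x)=\mu(\bar x)$. By Lemma~\ref{l:ax}, $\delta$ is finite and bijective. So $f\coloneqq\delta^{-1}\circ\mu$ is an operation, and it is the local rule of $\tau_0$. With $\sigma\coloneqq\sigma_{\tau_0}$, assertions (i) and (ii) are \eqref{e:equivariance} and \eqref{e:shifts}.

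If $\tau$ is injective, then $\sigma$ is injective by Lemma~\ref{l:transfer}, and hence surjective by Lemma~\ref{l:linear}. By Lemma~\ref{l:transfer} again, $\tau_0$ is surjective, and so is $\tau$.
\end{proof}

\section{Reversibility and invertibility}\label{s:inverse}

To write down the inverse, we need one more property of operations.

\begin{lemma}\label{l:orbit}
Let $F\colon X\times X^n\to X$ be an operation with $F(x,w)\in Bx$ for all $x$ and $w$. Then $F(x,w)=U(x,w)x$ for some quasi-morphism $U\colon X\times X^n\to B$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the stabilizer of $o$, a finite group. By homogeneity, the orbit $Bo$ is locally closed and the orbit map $B\to Bo$ is finite. So
\[
T'\coloneqq\{(w,b)\in X^n\times B:F(o,w)=bo\}
\]
is finite and surjective over $X^n$, and $\Gamma$ acts transitively on its fibers. The images of the connected components of $T'$ are therefore closed, and any two are equal or disjoint. Hence the component $T$ containing $(\bar o,1)$ maps onto $X^n$. By \eqref{e:rigid},
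\[
F(x,w)=bF(x,\bar o)\qquad(x\in X,\ (w,b)\in T).
\]
If $(w,b)$ and $(w,b')$ lie in $T$, then $b^{-1}b'$ fixes the point $F(x,\bar o)$ of $Bx$, for every $x$. Since $B$ is commutative, $b=b'$. Thus $T$ is the graph of a quasi-morphism $u\colon X^n\to B$. From $x=F(x,\bar x)=u(\bar x)F(x,\bar o)$, we see that $U(x,w)\coloneqq u(w)u(\bar x)^{-1}$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}(iii) and of Theorem~\ref{t:inverse}]
We keep the notation of Section~\ref{s:surj}. We have seen that $\sigma$ is injective if $\tau$ is. From now on we assume only that $\delta$ and $\sigma$ are injective. Define
\[
\tau'(y)(g)\coloneqq f\bigl((y(gm^{-1}))_{m\in M}\bigr).
\]
By Theorem~\ref{t:operations}(ii), $\tau'$ induces the inverse of \eqref{e:shifts} on $(X/B)^G$. So Lemma~\ref{l:orbit} applies to the local rule of $\tau_0\circ\tau'$, the distinguished variable being the one indexed by $1_G\in MM^{-1}$. We get $\tau_0(\tau'(y))=\upsilon(y)y$, where $\upsilon\colon X^G\to B^G$ is given by a local rule which is a quasi-morphism. Using Lemma~\ref{l:linear}, put
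\[
\theta(y)\coloneqq\sigma^{-1}\bigl(\upsilon(y)^{-1}\bigr)\,\tau'(y).
\]
This is a cellular automaton whose local rule is a quasi-morphism, and $\tau_0\circ\theta=\Id$ by \eqref{e:equivariance}.

As $\tau_0$ fixes the constant configurations, so does $\theta$. Its local rule is thus an operation. By \eqref{e:equivariance} and faithfulness, $\sigma\circ\sigma_\theta=\Id$. So $\sigma_\theta=\sigma^{-1}$, and $\theta$ is surjective by Lemma~\ref{l:transfer}. It follows that $\tau$ is bijective, with inverse $\theta\circ(\delta^{-1})^G$. This inverse is a cellular automaton whose local rule is a quasi-morphism. Lemma~\ref{l:quasi}(ii) now gives the remaining assertions of Theorem~\ref{t:inverse}.
\end{proof}

\section{Counter-examples}\label{s:counter}

We rely on the following results. There are a finite field $k$ of characteristic $2$, a group $G$ and $a,b\in k[G]$ with $ab=1\ne ba$ \cite{openai}. The same holds with $k=\mathbb{F}_p$ for every odd prime $p$ \cite[Theorem~1]{blmm}. For any field $k'\supset k$, the action of $k[G]$ on $k'^{\,G}$, defined as in Section~\ref{s:linear}, is faithful. So the automaton $x\mapsto b\cdot x$ on $k'^{\,G}$ is injective and not surjective.

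Our first example shows that Theorem~\ref{t:surj} needs connectedness.

\begin{example}
Let $X$ be a finite reduced variety with $|k|$ points. It is complete and affine, and it contains no polynomial curve. Every cellular automaton with alphabet $X$ is algebraic, so the case $k'=k$ gives a counter-example over every $K$.
\end{example}

The second shows that the condition on polynomial curves cannot be removed either.

\begin{example}\label{e:line}
Let $K$ have characteristic $p>0$, take $G$ and $b$ as above for this prime, and let $X=Y\times\A^1$ with $Y$ a non-empty variety. Then $(y,x)\mapsto(y,b\cdot x)$ is an injective algebraic cellular automaton on $X^G=Y^G\times K^G$ which is not surjective.
\end{example}

\begin{proof}[Proof of Corollary~\ref{c:classification}]
A smooth connected curve is complete or affine. Suppose that it is affine and receives a non-constant morphism from $\A^1$. That morphism extends to a surjection from $\Proj^1$ onto the completion of the curve. So the curve is rational, by L\"uroth's theorem, and has one point at infinity. It is therefore $\A^1$.

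A connected solvable linear algebraic group is isomorphic, as a variety, to the product of a torus and $\A^n$, where $n=0$ exactly when the group is a torus.

In both cases, we conclude by Theorem~\ref{t:surj} and Example~\ref{e:line}.
\end{proof}

\appendix

\section{Quasi-morphisms}\label{s:quasi}

A map $f\colon Y\to Z$ is a quasi-morphism exactly when its graph is closed in $Y\times Z$ and finite over $Y$. This condition is local on $Y$. Finite bijective morphisms are homeomorphisms and are stable under base change. So quasi-morphisms are continuous, and they are closed under composition, products and restriction. The usual theorems on constructible images and dimensions of fibers apply to them. We call $f$ \emph{proper} or \emph{finite} if the morphism $f\circ\nu$ is. A map with constructible graph on an irreducible variety is a quasi-morphism on a dense open subset.

\begin{lemma}\label{l:quasi}
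\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $\pi\colon Y_1\to Y$ be a proper surjective quasi-morphism and let $f\colon Y\to Z$ be a map. If $f\circ\pi$ is a quasi-morphism, then so is $f$. In particular, the inverse of a proper bijective quasi-morphism is a quasi-morphism.
\item Let $f\colon Y\to Z$ be a quasi-morphism. In characteristic $p$, its composite with some relative Frobenius morphism $Z\to Z^{(p^e)}$ is a morphism. In characteristic $0$, it is a morphism if $Y$ is normal.
\item If $\Phi\colon T\times Y\to K^N$ is a quasi-morphism, then the maps $\Phi(t,\cdot)$ span a finite-dimensional vector space.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\pi$ and $f\circ\pi$ are morphisms. The graph of $f$ is the image of $Y_1$ in $Y\times Z$. It is therefore closed and proper over $Y$. Being bijective over $Y$, it is finite.

(ii) In characteristic $p$, some relative Frobenius morphism of $Y'$ factors through the finite bijective morphism $\nu\colon Y'\to Y$ \cite[Proposition~6.6]{kollar}. In characteristic $0$, $\nu$ is birational, so it is an isomorphism when $Y$ is normal.

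(iii) We may replace $T$ and $Y$ by their normalizations. By (ii), each coordinate $\varphi$ of $\Phi$ satisfies an identity $\varphi(t,y)^q=\sum_j\alpha_j(t)\beta_j(y)$ with finitely many terms, where $q$ is $1$ or a power of the characteristic. Then $\varphi(t,\cdot)$ lies in the span of the functions $\beta_j^{1/q}$.
\end{proof}

We include a proof of the following standard complement to the Ax--Grothendieck theorem.

\begin{lemma}\label{l:ax}
An injective endomorphism $\delta$ of a variety $X$ is finite and bijective.
\end{lemma}

\begin{proof}
By \cite{ax}, $\delta$ is bijective, so it permutes the irreducible components. If a power of $\delta$ is proper, then so is $\delta$. We may therefore assume that $\delta$ preserves each component, and then that $X$ is irreducible. The extension of function fields defined by $\delta$ is purely inseparable, and $\delta$ lifts to a quasi-finite endomorphism $\tilde\delta$ of the normalization of $X$. By Zariski's main theorem, $\tilde\delta$ is an open immersion followed by a finite bijective morphism. So $\tilde\delta$ is injective, and hence surjective by \cite{ax}. The open immersion is thus an isomorphism, and $\tilde\delta$ is finite. It follows that $\delta$ is proper, and hence finite.
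\end{proof}

\section{Diagonal algebras}\label{s:diagonal}

The next lemma is a form of the characterization of diagonal algebras in \cite{urbanik,plonka}. We give a short proof.

\begin{lemma}\label{l:diagonal}
Let $Q$ be a non-empty set. Let $\mathcal C$ be a collection of idempotent maps $Q^n\to Q$, for varying $n\geq1$, which contains the projections and is closed under substitution. Suppose that the number of variables on which a member of $\mathcal C$ depends is bounded. Then there is a bijection $(\pi_1,\dots,\pi_k)\colon Q\to Q_1\times\dots\times Q_k$ such that every $f\in\mathcal C$ admits indices $j_1,\dots,j_k$ with $\pi_i(f(x))=\pi_i(x_{j_i})$ for all $x$ and $i$.
\end{lemma}

\begin{proof}
We may assume $|Q|>1$. Choose $\Delta\colon Q^k\to Q$ in $\mathcal C$ which depends on all its variables, with $k$ maximal. Write $q\sim_iq'$ if replacing $q$ by $q'$ in the $i$-th slot never changes the value of $\Delta$. Let $\pi_i\colon Q\to Q_i$ be the quotient map. If $q\sim_iq'$ for all $i$, then $q=\Delta(\bar q)=\Delta(\bar q')=q'$. So $(\pi_i)_i$ is injective.

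Given $f\colon Q^n\to Q$ in $\mathcal C$, consider the following function of a $k\times n$ array:
\[
\Delta\bigl(f(x_{11},\dots,x_{1n}),\dots,f(x_{k1},\dots,x_{kn})\bigr).
\]
Identifying the variables within each row gives back $\Delta$. So the function depends on some variable $x_{ij_i}$ in each row $i$. By maximality it depends on no other variable, and hence it equals $\Delta(x_{1j_1},\dots,x_{kj_k})$. Taking all rows but the $i$-th to be constant, we get $f(x)\sim_ix_{j_i}$.

Finally, take $f=\Delta$ and make all rows equal. This gives $\Delta(x_1,\dots,x_k)=\Delta(x_{j_1},\dots,x_{j_k})$. Since $\Delta$ depends on all its variables, $i\mapsto j_i$ is a permutation. The classes $\pi_i(\Delta(x))=\pi_i(x_{j_i})$ can thus be prescribed independently, so $(\pi_i)_i$ is surjective.
\end{proof}

\end{document}
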